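\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Word length in infinite symmetric groups:\\
a proof by growing two forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be an infinite set.
A short, self-contained proof is given of Bergman's theorem that
$\Sym(\Omega)$ has bounded word length with respect to every set that
generates it as a group or as a monoid.
The proof rests on one observation: any family of at most $|\Omega|$
permutations is the termwise product of two families whose graphs are
forests with $|\Omega|$ components.

The theorem of Macpherson and Neumann on chains of subgroups is obtained
at the same time, and the argument is compared with earlier ones.
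\end{abstract}

\section{Introduction, notation, and two lemmas on free
families.}\label{S.free}

Bergman proves in \cite[Theorem~6]{B} that if $\Omega$ is infinite and
$U$ generates $S=\Sym(\Omega)$ as a group, or as a monoid, then the
words in $U$ of some bounded length already exhaust $S.$
His argument, which builds on that of Macpherson and Neumann~\cite{MN},
has three parts.
A diagonal argument gives control of the permutations induced on a
\emph{moiety}, that is, a subset having the same cardinality as its
complement.
Ore's theorem on commutators~\cite{O} turns this into control of the
permutations supported on a moiety.
Finally, an arbitrary permutation is broken into pieces to which these
results apply.

We shall work on all of $\Omega$ at once, and so will need no moieties,
no commutators and no fragmentation.
The two lemmas of this section show that a single sequence
$(s_n)$ in $S$ has the property that every sequence $(f_n)$ in $S$
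can be written
$$f_n\;=\;g^{-1}s_n\,g\cdot h^{-1}s_n\,h,$$
with $g$ and $h$ independent of $n.$
The length of $f_n$ is then at most twice that of $s_n$ plus a constant.
If lengths were unbounded, the $f_n$ could be chosen to violate this.

Throughout, $\kappa=|\Omega|$ is an arbitrary infinite cardinal, $I$ is
a nonempty index set, and maps act on the right.
For $U\subseteq S,$ we denote by $U^n$ the set of products of $n$
elements of $U.$
If $a=(a_i)_{i\in I}$ is a family of one-to-one partial maps
from $\Omega$ to $\Omega,$ its \emph{graph} $\Gamma(a)$ has vertex set
$\Omega,$ and has an edge $\alpha\to\alpha a_i$ labeled $i$ whenever
$\alpha a_i$ is defined.
Edges may be traversed in either direction.
In particular, a loop, or a pair of edges with the same ends, counts as
a cycle.

\begin{definition}\label{D.free}
A family $a=(a_i)_{i\in I}$ of permutations of $\Omega$ will be called
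{\em free} if $\Gamma(a)$ has no cycles and has $\kappa$ connected
components.
\end{definition}

In other words, the free group on $I$ acts freely on $\Omega$
via $a,$ with $\kappa$ orbits.
Our first lemma is the standard fact that any two such actions are
isomorphic.

\begin{lemma}\label{L.conj}
If $s=(s_i)_{i\in I}$ and $a=(a_i)_{i\in I}$ are free families, then
there exists $g\in S$ such that $a_i=g^{-1}s_i\,g$ for all $i\in I.$
\end{lemma}

\begin{proof}
Choose representatives $\sigma_\xi$ $(\xi<\kappa)$ for the components of
$\Gamma(s),$ and $\tau_\xi$ $(\xi<\kappa)$ for those of $\Gamma(a).$
In either graph, the walks without backtracking from a given vertex
correspond bijectively to the elements $w$ of the free group on $I,$
written as reduced words.
In a tree, exactly one such walk leads to each vertex.
So each point of $\Omega$ is uniquely of the form $\sigma_\xi\,w(s),$
and also uniquely of the form $\tau_\xi\,w(a).$
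The map $g:\sigma_\xi\,w(s)\mapsto\tau_\xi\,w(a)$ is therefore a
permutation, and it satisfies $s_i\,g=g\,a_i.$
\end{proof}

The second lemma does the work.
Its idea is that a graph built by repeatedly attaching leaves is a
forest, and that there is room to build two graphs in this way
simultaneously.

\begin{lemma}\label{L.prod}
If $|I|\leq\kappa,$ then for every family $(f_i)_{i\in I}$ in $S$ there
are free families $a$ and $b$ such that $f_i=a_i\,b_i$ for all $i\in I.$
In particular, free families indexed by $I$ exist.
\end{lemma}

\begin{proof}
We define the $a_i$ one value at a time, starting from the empty maps,
and always take $b_i=a_i^{-1}f_i.$
Thus, setting $\alpha a_i=\beta$ adds the edge $\alpha\to\beta$ to
$\Gamma(a)$ and the edge $\beta\to\alpha f_i$ to $\Gamma(b).$
Points will be called \emph{new} until we mark them, and \emph{old}
afterwards.

List the pairs $(i,\gamma)\in I\times\Omega$ in order type $\kappa.$
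At the stage belonging to $(i,\gamma),$ do the following.
\begin{enumerate}
\item[(i)] Choose a new point, to be called the \emph{root} of this
stage.
Mark it, and also mark $\gamma$ and $\gamma f_i.$
\item[(ii)] If $\gamma$ is not yet in the domain of $a_i,$ choose a new
point $\beta,$ set $\gamma a_i=\beta,$ and mark $\beta.$
\item[(iii)] If $\gamma$ is not yet in the image of $a_i,$ choose
$\alpha$ with both $\alpha$ and $\alpha f_i$ new, set
$\alpha a_i=\gamma,$ and mark $\alpha$ and $\alpha f_i.$
\end{enumerate}
Each stage marks at most six points.
So at every moment the set $\Delta$ of old points has cardinality
$<\kappa,$ as does $\Delta\cup\Delta f_i^{-1},$ and the choices can
be made.
The ends of every edge get marked, so new points are isolated in both
graphs.
Hence each $a_i$ remains a well-defined one-to-one map.
By (ii) and (iii) it ends up a permutation, and so does $b_i.$

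Here are the edges added, with the points that were new underlined:
$$\begin{array}{c|cc}
 & \Gamma(a) & \Gamma(b)\\ \hline
\mbox{(ii)} & \gamma\to\underline{\beta}
            & \underline{\beta}\to\gamma f_i\\[2pt]
\mbox{(iii)} & \underline{\alpha}\to\gamma
             & \gamma\to\underline{\alpha f_i}
\end{array}$$
In each case the edge attaches a new, isolated point to an old one.
Such a step cannot create a cycle, nor connect two old points that were
not already connected.
Since cycles and paths are finite, neither can happen on passing to a
limit.
So both graphs are without cycles.
Moreover, each root is isolated when it is marked, and therefore never
becomes connected to an earlier root.
So both graphs have $\kappa$ components.
\end{proof}

\section{Exhausting $\Sym(\Omega)$ by a chain.}\label{S.chains}

We first prove a statement about chains of arbitrary subsets, which
need not be closed under products or inverses.

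\begin{theorem}\label{T.five}
Let $(U_i)_{i\in I}$ be a chain of subsets of $S=\Sym(\Omega)$ with
union $S,$ where $\Omega$ is infinite and $|I|\leq|\Omega|.$
Then $U_j^5=S$ for some $j\in I.$
\end{theorem}

\begin{proof}
Suppose not, and fix a free family $(s_i)_{i\in I}.$
For each $i,$ choose a member $V_i$ of the chain that contains
$U_i\cup\{s_i\},$ and an element $f_i\in S$ outside $V_i^5.$
By Lemma~\ref{L.prod}, $(f_i)$ is the termwise product of two free
families, and by Lemma~\ref{L.conj} each of these is conjugate to
$(s_i).$
So there are $g,h\in S$ such that
\begin{equation}\label{x.five}
f_i\;=\;g^{-1}\cdot s_i\cdot(g\,h^{-1})\cdot s_i\cdot h
\qquad\mbox{for all }i\in I.
\end{equation}
Some $U_i$ contains the three elements $g^{-1},$ $g\,h^{-1}$ and $h.$
For that $i,$ all five factors in~(\ref{x.five}) lie in $V_i,$ contrary
to the choice of $f_i.$
\end{proof}

A submonoid is its own fifth power, so we have in particular

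\begin{theorem}[{\cite[Theorem~1.1]{MN}, \cite[Theorem~5]{B}}]\label{T.MN}
For $\Omega$ infinite, no chain of at most $|\Omega|$ proper subgroups,
or proper submonoids, of $\Sym(\Omega)$ has union $\Sym(\Omega).$\qed
\end{theorem}

We come to the result we set out to prove.

\begin{theorem}[{\cite[Theorem~6]{B}}]\label{T.B}
Let $\Omega$ be an infinite set.
If $U$ generates $S=\Sym(\Omega)$ as a monoid, then for some positive
integer $n,$ all elements of $S$ are monoid words of length $\leq n$
in $U.$
If $U$ generates $S$ as a group, the same holds with group words.
\end{theorem}

\begin{proof}
In the monoid case, the sets $(U\cup\{1\})^i$ $(i=1,2,\ldots)$ form a
countable chain with union $S,$ so Theorem~\ref{T.five} gives
$S=(U\cup\{1\})^{5j}$ for some $j.$
In the group case, apply this to $U\cup U^{-1}.$
\end{proof}

\section{Remarks, and earlier proofs.}\label{S.remarks}

Several proofs of Theorem~\ref{T.B} are known besides the original one.
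It can be deduced from Galvin's construction~\cite{G} of a fixed
sequence of two-variable words that can represent any sequence of
permutations; see~\cite[\S1]{HJMP}.
The link is the property called strong distortion, for which see
\cite{CF} and Cornulier's appendix to that paper.
Bhat, Chen, Mamun, Verbanac, Vergo and Vlamis~\cite[Theorem~3.14]{Bh}
prove strong distortion for a class of homeomorphism groups, and so
obtain a simpler proof than Bergman's for countable $\Omega.$
Recently Schneider~\cite[Theorem~6.8]{S} has given a proof from an
abstract criterion, which he verifies using moieties and the fact that
an infinite symmetric group is the square of a conjugacy class.
These arguments all treat permutations with restricted support first,
and then factor a general permutation into such pieces.
Lemma~\ref{L.prod} replaces both steps.
For countable $\Omega$ there is also the approach of Kechris and
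Rosendal~\cite{KR} through ample generics.
It shares with ours the use of simultaneous conjugacy, but depends on
Baire category.

The closest precedent for the plan of our proof is Bergman's later
paper~\cite{B2}.
He shows there that the direct power $S^\kappa$ is generated by its
diagonal subgroup together with one more element, and that finite
generation over the diagonal implies bounded word length.
The passage from~(\ref{x.five}) to Theorem~\ref{T.five} is a form of
that implication, and the idea is his.
His proof of the generation statement, however, goes back to the
factorization over two moieties in~\cite{B}.
Formula~(\ref{x.five}) gives that statement directly, and in sharper
form: $S^\kappa$ is the square of a single orbit of the diagonal
subgroup acting by conjugation.

When $I$ has one element, Lemma~\ref{L.prod} says that every permutation
is a product of two permutations each having $\kappa$ infinite orbits
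and no finite ones.
This case is known; see Droste~\cite{D}, and the discussion of his
earlier proof in~\cite[\S4]{B}.
The back-and-forth method is of course classical, and is used to build
two permutations at once, for a different purpose,
in~\cite[Lemma~11]{B}.
What I have not found in the literature is Lemma~\ref{L.prod} for
families, or its use to prove Theorem~\ref{T.B}.

Ore's theorem, an ingredient of the proof in~\cite{B}, is here a
by-product.
If $a$ is free, then so is $(a_i^{-1})_{i\in I},$ whose graph is
$\Gamma(a)$ with the edges reversed.
So in Lemma~\ref{L.prod} we have $b_i=g^{-1}a_i^{-1}g$ for some $g,$ and
hence $f_i=a_i\,g^{-1}a_i^{-1}g.$
Thus any $\kappa$ permutations of $\Omega$ can be written as commutators
with a common second entry.

Finally, the proof of Theorem~\ref{T.five} applies unchanged to any
family of at most $|\Omega|$ subsets with union $S$ that is directed
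under inclusion.
Its exponent $5$ may be compared with the exponent $17$ obtained
in~\cite{B} for chains of sets closed under inverses.
The integer $n$ of Theorem~\ref{T.B} must nevertheless depend on $U,$
as the example in~\cite[\S2]{B} shows.

\begin{thebibliography}{99}

\bibitem{B} G.~M. Bergman,
\emph{Generating infinite symmetric groups},
Bull. London Math. Soc. \textbf{38} (2006), 429--440;
arXiv:math/0401304.

\bibitem{B2} G.~M. Bergman,
\emph{Two statements about infinite products that are not quite true},
arXiv:math/0508222.

\bibitem{Bh} M.~Bhat, R.~Chen, A.~Mamun, A.~Verbanac, E.~Vergo and
N.~G. Vlamis,
\emph{Algebraic and geometric properties of homeomorphism groups of
ordinals}, arXiv:2412.17103.

\bibitem{CF} D.~Calegari and M.~H. Freedman,
\emph{Distortion in transformation groups}, with an appendix by
Y.~de Cornulier, Geom. Topol. \textbf{10} (2006), 267--293;
arXiv:math/0509701.

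\bibitem{D} M.~Droste,
\emph{On Ore's theorem and universal words for permutations and
injections of infinite sets}, in: Groups, Modules, and Model Theory --
Surveys and Recent Developments, Springer, 2017.

\bibitem{G} F.~Galvin,
\emph{Generating countable sets of permutations},
J. London Math. Soc. (2) \textbf{51} (1995), 230--242.

\bibitem{HJMP} J.~Hyde, J.~Jonu\v{s}as, J.~D. Mitchell and
Y.~P\'eresse,
\emph{Universal sequences for the order-automorphisms of the rationals},
arXiv:1401.7823.

\bibitem{KR} A.~S. Kechris and C.~Rosendal,
\emph{Turbulence, amalgamation, and generic automorphisms of homogeneous
structures}, Proc. London Math. Soc. (3) \textbf{94} (2007), 302--350;
arXiv:math/0409567.

\bibitem{MN} H.~D. Macpherson and P.~M. Neumann,
\emph{Subgroups of infinite symmetric groups},
J. London Math. Soc. (2) \textbf{42} (1990), 64--84.

\bibitem{O} O.~Ore,
\emph{Some remarks on commutators},
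Proc. Amer. Math. Soc. \textbf{2} (1951), 307--314.

\bibitem{S} F.~M. Schneider,
\emph{On unit groups of purely infinite rings}, arXiv:2610.29712.

\end{thebibliography}

\end{document}
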